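\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\uv}{\underline{v}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\large Minimal solutions of the gravitational Maxwell gauged\\[2mm]
$O(3)$ Sigma model: a short proof and a correction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the planar equation
$$-\Delta u+A_0\prod_{j=1}^k|x-p_j|^{-2an_j}\frac{e^u}{(1+e^u)^{1+a}}
=4\pi\sum_{j=1}^kn_j\delta_{p_j}-4\pi\sum_{j=1}^lm_j\delta_{q_j}$$
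and set $N=\sum n_j$. The main theorem of Chen, Hajaiej and V\'eron asserts
the existence of minimal non-topological solutions when $aN\le1$, and of an
unbounded sequence of solutions with fixed flux when $aN>1$. For $aN<1$ we
prove their statement, including the critical decay rate, by means of two
explicit barriers and one linear iteration. We obtain a better remainder and
minimality in a larger class. For $aN\ge1$ the statement is false. There is no
solution of the required kind if $A_0$ is small, and for $aN>1$ the unbounded
sequence does not exist for any $A_0$. Above a threshold value of $A_0$ our
short argument still yields the minimal solution, and for $aN>1$ there is then
a second one.
\end{abstract}

\noindent{\bf Keywords}: Gauged Sigma Model; Non-topological Solution; Minimal Solution.

\noindent{\bf MSC2010}: 35R06, 35A01, 81T13.

\tableofcontents

\section{Introduction}

This paper is concerned with solutions of prescribed logarithmic growth to
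\begin{equation}\label{eq}
-\Delta u+P(x)f(u)=4\pi\sum_{j=1}^kn_j\delta_{p_j}-4\pi\sum_{j=1}^lm_j\delta_{q_j}
\quad\text{in }\R^2,
\end{equation}
where
$$P(x)=A_0\prod_{j=1}^k|x-p_j|^{-2an_j},\qquad f(t)=\frac{e^t}{(1+e^t)^{1+a}}.$$
The points $p_j,q_j$ are distinct, $n_j,m_j$ are positive integers, and
$a,A_0>0$. We always assume that $an_j<1$ for every $j$, and we write
$$N=\sum_{j=1}^kn_j,\qquad M=\sum_{j=1}^lm_j,\qquad D=2(N-M).$$
A {\it solution} is a function $u\in L^1_{loc}(\R^2)$ which satisfies
(\ref{eq}) in the sense of distributions. Its {\it total magnetic flux} is
$\CM(u)=\int_{\R^2}Pf(u)\,dx$.

\subsection{Physical models and related equations}

Equation (\ref{eq}) is the scalar reduction of the self-dual Maxwell gauged
$O(3)$ sigma model coupled to gravity, with $a=16\pi G$; see \cite{Y2}. The
model without gravity is due to Schroers \cite{Sc} and was analysed by Yang
\cite{Y1}. Radial solutions for $a>0$ are studied in \cite{Y2,CY,CH1}.

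For arbitrarily placed poles, with $aN<1$ and $N-M\ge2$, Chae \cite{Ch} found
solutions $u=\beta\ln|x|+O(1)$ for $-\min\{6,D\}<\beta<-2$. Song \cite{So}
reached $-D<\beta<-2$ with an explicit supersolution and a subsolution built in
a weighted Sobolev space. Choi and Han \cite{CH2} constructed non-topological
solutions by perturbation.

The closest work is that of Chen, Hajaiej and V\'eron \cite{CHV}. Their main
result, \cite[Theorem 1.2]{CHV}, makes two assertions, with no restriction on
$A_0$.
\begin{itemize}
\item[(A)] If $aN\le1$ and $M<(1+a)N-1$, then for each $\beta\in(-D,2aN-2)$
there is a least solution among those of the form $\beta\ln|x|+O(1)$. It has
flux $2\pi(D+\beta)$ and equals
$\beta\ln|x|+C_*+O\big(|x|^{-\frac{aN-\beta-2}{aN-\beta-1}}\big)$ at infinity.
\item[(B)] If $aN>1$, $M<N$ and $\max\{-D,\frac{2-2aN}{a}\}<\beta<0$, then there
are solutions $u_i=\beta\ln|x|+C_i+o(1)$ with $C_i\to+\infty$.
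\end{itemize}
Their Theorem 1.3 extends (A) to $\beta=2aN-2$, with an additional term
$-2\ln\ln|x|$. Their Theorems 1.4 and 1.5 are the analogues of (B) for
$\beta>0$ and $\beta=0$. The condition $M<(1+a)N-1$ says exactly that the
interval in (A) is not empty.

\subsection{Main results}

The theorem just quoted cannot be proved in full, because part of it is false.
We prove (A) when $aN<1$, and when $aN=1$ and $A_0\ge2a(N-M)^2$. We disprove (A)
when $aN=1$ and $A_0$ is small, and we disprove (B) for every $A_0$.

For $\beta\in\R$ put
$$\alpha=D+\beta,\qquad \sigma=2aN-2+\max\{-\beta,a\beta\}.$$
We call $\beta$ {\it admissible} if $\alpha>0$ and either $aN>1$ or
$\beta\le2aN-2$. An admissible $\beta$ is {\it critical} if $aN\le1$ and
$\beta=2aN-2$. For every other admissible $\beta$ we have $\sigma>0$. Let
$$\CS_\beta=\Big\{u\text{ solution of (\ref{eq})}:\
\liminf_{|x|\to\infty}\frac{u(x)}{\ln|x|}\ge\beta\Big\}.$$

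\begin{teo}\label{T1}
Let $aN<1$, $A_0>0$ and $-D<\beta\le2aN-2$. Then $\CS_\beta$ has a least element
$u_{\beta,min}$, and $\CM(u_{\beta,min})=2\pi(D+\beta)$. If $\beta$ is not
critical, there is $C_*\in\R$ such that, as $|x|\to\infty$,
\begin{equation}\label{as1}
u_{\beta,min}(x)=\beta\ln|x|+C_*+O(|x|^{-\mu})
\quad\text{for every }\mu\in(0,1)\text{ with }\mu\le\sigma.
\end{equation}
If $\beta$ is critical, then
\begin{equation}\label{as2}
u_{\beta,min}(x)=\beta\ln|x|-2\ln\ln|x|+O(1).
\end{equation}
\end{teo}

The choice $\mu=\frac{\sigma}{1+\sigma}=\frac{2aN-\beta-2}{2aN-\beta-1}$ already
improves the remainder in (A). Thus Theorem \ref{T1} contains (A) and
\cite[Theorem 1.3]{CHV} for $aN<1$.

When $aN\ge1$ the size of $A_0$ matters. Keeping all other data fixed, we define
$$A_*(\beta)=\inf\{A_0>0:\ \CS_\beta\neq\emptyset\}.$$

\begin{teo}\label{T2}
Let $aN\ge1$ and let $\beta$ be admissible. Then $A_*(\beta)<\infty$, and all the
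conclusions of Theorem \ref{T1} hold for $A_0>A_*(\beta)$. Furthermore:

\noindent $(i)$ If $aN=1$, then $A_*(\beta)\le\frac a2(D^2-\beta^2)$.

\noindent $(ii)$ If $aN>1$, then (\ref{eq}) has at least two solutions of the form
$\beta\ln|x|+O(1)$ when $A_0>A_*(\beta)$, and at least one when $A_0=A_*(\beta)$.
\end{teo}

\begin{teo}\label{T3}
Let $aN\ge1$ and let $\beta$ be admissible.

\noindent $(i)$ We have $A_*(\beta)>0$. Thus $\CS_\beta$ is empty for small $A_0$.

\noindent $(ii)$ If $aN>1$, then for each $A_0>0$ there is $\overline C\in\R$ such
that every solution $u=\beta\ln|x|+C+o(1)$ has $C\le\overline C$.
\end{teo}

Part $(i)$ contradicts (A) and \cite[Theorem 1.3]{CHV} when $aN=1$. For an
example take $a=\frac12$, $N=k=2$, $M=1$, $\beta=-1$ and $A_0$ small. Part $(ii)$
contradicts (B) and \cite[Theorem 1.5]{CHV}, as well as \cite[Theorem 1.4]{CHV}
when $aN>1$. The step that fails in \cite{CHV} is the uniform upper bound for
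the iterates in Propositions 3.1 and 5.1. There a logarithmic potential is used
as a superharmonic function tending to $+\infty$, and the plane carries no such
function. We do not treat $\beta>0$ when $aN\le1$, and we do not determine the
exact value of $A_*(\beta)$.

The iteration in \cite{CHV} solves a nonlinear problem on the whole plane at
each step, and the critical case needs a second existence theory and a limit in
$\beta$. We use linear Dirichlet problems on discs, for all $\beta$ at once. Both
barriers are given by formulas, so no weighted spaces are needed. The main point
is to let the supersolution carry its flux on an annulus of large radius $R$.
This requires a density of order $R^{-2}$, while the weight $P$ provides
$A_0R^{-2aN}$. Comparing the two explains the role of the condition $aN<1$.

The general tools are classical. Monotone iteration is taken from Sattinger
\cite{Sa}, and its use on expanding discs from Ni \cite{Ni}. Comparison with an
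increasing majorant of $f$ through Liouville's theorem is an idea of \cite{CHV}.
The bound in the critical case is the argument of Ahlfors \cite{Ah} and Osserman
\cite{Os}. The first integral in Section 4 is familiar from the radial theory.
The degree argument follows Amann \cite{Am}, and a threshold with two solutions
above it is known for Chern--Simons vortices \cite{CaY,Ta}. No result of
\cite{CHV} is used.

Sections 2 and 3 contain the whole proof of Theorem \ref{T1}. Theorem \ref{T2} is
proved in Sections 4 and 5, and Theorem \ref{T3} in Section 6.

\section{Preliminary}

\subsection{Regularity}

We write $B_r$ for the disc of radius $r$ centred at $0$, and $c$ for positive
constants which may change from line to line. Note that
\begin{equation}\label{f}
2^{-1-a}\min\{e^t,e^{-at}\}\le f(t)\le\min\{e^t,e^{-at}\}\le1,
\qquad -a<f'/f<1.
\end{equation}
Fix $r_0\ge e$ such that $B_{r_0/2}$ contains all the points $p_j,q_j$, and set
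$$u_0(x)=-2\sum_{j=1}^kn_j\ln|x-p_j|+2\sum_{j=1}^lm_j\ln|x-q_j|.$$
For $|x|\ge r_0$ we have, with constants independent of $A_0$,
\begin{equation}\label{far}
u_0(x)=-D\ln|x|+O(|x|^{-1}),\qquad P(x)=A_0|x|^{-2aN}e^{O(1/|x|)}.
\end{equation}
Let $\CW=\bigcup_{p>1}W^{2,p}_{loc}(\R^2)$. Its elements are continuous. Since
$an_j<1$, we have $P\in L^p_{loc}$ for some $p>1$, and $f$ is bounded. By
$L^p$ regularity, $u=u_0+v$ solves (\ref{eq}) if and only if $v\in\CW$ and
\begin{equation}\label{eqv}
\Delta v=Pf(u_0+v)\quad\text{a.e. in }\R^2.
\end{equation}

On a disc $B$, the operator $-\Delta+P$ obeys the maximum principle. Indeed, if
$z\in W^{2,p}(B)$, $(-\Delta+P)z\ge0$ and $z\ge0$ on $\partial B$, then $z$ is
superharmonic on $\{z<0\}$, so this set is empty. Moreover
$-\Delta:W^{2,p}\cap W^{1,p}_0\to L^p$ is an isomorphism
\cite[Theorem 9.15]{GT}, and multiplication by $P$ is compact between these
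spaces. By the Fredholm alternative, the Dirichlet problem for $-\Delta+P$ with
right-hand side in $L^p(B)$ and boundary datum in $W^{2,p}(B)$ has a unique
solution in $W^{2,p}(B)$.

\subsection{Basic estimates}

We recall Liouville's theorem in the form that we need.

\begin{lemma}\label{L1}
Let $z\ge0$ be continuous in $\R^2$ and subharmonic on $\{z>0\}$. If
$z=o(\ln|x|)$ at infinity, then $z$ is constant.
\end{lemma}
{\bf Proof.} The function $z$ is subharmonic in $\R^2$. By the maximum principle,
$z\le\max_{\partial B_1}z+\epsilon\ln|x|$ outside $B_1$ for every $\epsilon>0$.
Hence $z$ attains a global maximum on $\overline{B_1}$, and so it is constant. \qed

\begin{lemma}\label{L2}
Let $u=u_0+v$ be a solution and $\rho=Pf(u)$.

\noindent $(i)$ If $u(x)/\ln|x|\to\beta$ at infinity, then $\CM(u)=2\pi\alpha$.

\noindent $(ii)$ If $u=\beta\ln|x|+O(1)$ and $\sigma>0$, there is $C\in\R$ such that
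\begin{equation}\label{rep}
v(x)=C+\frac1{2\pi}\int_{\R^2}\ln|x-y|\,\rho(y)\,dy,
\end{equation}
and $u=\beta\ln|x|+C+O(|x|^{-\mu})$ for every $\mu\in(0,1)$ with $\mu\le\sigma$.
\end{lemma}
{\bf Proof.} $(i)$ The mean $m(r)$ of $v$ on $\partial B_r$ satisfies
$2\pi rm'(r)=\int_{B_r}\rho\,dx$, which increases to $\CM(u)$. Since
$m(r)/\ln r\to\alpha$, this limit is $2\pi\alpha$.

$(ii)$ By (\ref{f}) and (\ref{far}), $\rho(y)\le c|y|^{-2-\mu}$ for $|y|\ge r_0$.
Let $V(x)$ denote the last term of (\ref{rep}). We use $(i)$, split the integral
at $|y|=r_0$, and rescale the outer part by $|x|$. For $|x|\ge2r_0$ this gives
$$\big|V(x)-\alpha\ln|x|\big|\le\int_{\R^2}\Big|\ln\frac{|x-y|}{|x|}\Big|\rho(y)\,dy
\le\frac c{|x|}+\frac c{|x|^{\mu}}\int_{\R^2}\frac{\big|\ln|e_1-\xi|\big|}{|\xi|^{2+\mu}}\,d\xi,$$
where $e_1=(1,0)$. The last integral is finite because $0<\mu<1$. So $v-V$ is
harmonic and bounded, hence constant, and the expansion follows from
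(\ref{far}). \qed

\subsection{Two explicit barriers}

From now on $\beta$ is admissible. We put $\gamma=2$ if $\beta$ is critical and
$\gamma=0$ otherwise. An {\it upper barrier} is a function $w\in\CW$ such that
$$\Delta w\le Pf(u_0+w)\ \text{ a.e.},\qquad
\liminf_{|x|\to\infty}\frac{w(x)}{\ln|x|}\ge\alpha.$$
In particular $u-u_0$ is an upper barrier whenever $u\in\CS_\beta$.

\begin{lemma}\label{L3}
There is $c_0>0$, independent of $A_0$, such that an upper barrier exists as
soon as $A_0R^{2-2aN}\ge c_0$ for some $R\ge r_0$.
\end{lemma}
{\bf Proof.} Fix $\Phi\in C^\infty(\R^2)$ with $\Phi=0$ in $B_1$ and
$\Phi(y)=\alpha\ln|y|$ for $|y|\ge2$, and set
$$w(x)=\Phi(x/R)+D\ln R.$$
This function has the required growth and is harmonic off the annulus
$R\le|x|\le2R$. On the annulus, (\ref{far}) shows that $|u_0+w|$ is bounded
independently of $R$ and $A_0$. Hence $Pf(u_0+w)\ge cA_0R^{-2aN}$ there, whereas
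$\Delta w\le R^{-2}\|\Delta\Phi\|_{L^\infty}$. \qed

\begin{lemma}\label{L4}
There is $\uv\in\CW$ with $\uv=\alpha\ln|x|-\gamma\ln\ln|x|+O(1)$ at infinity and
\begin{equation}\label{sub}
\Delta\uv>P\min\{1,e^{u_0+\uv}\}\ge Pf(u_0+\uv)\quad\text{a.e.}
\end{equation}
Every upper barrier $w$ satisfies $w\ge\uv$.
\end{lemma}
{\bf Proof.} Choose $\kappa>0$ with $\kappa<2-2an_j$ for all $j$. We also require
$\kappa<2aN-2$ if $aN>1$, and $\kappa<2aN-2-\beta$ if $aN\le1$ and $\beta$ is not
critical. Set
$$L(x)=\frac1{k\kappa}\sum_{j=1}^k\ln\big(1+|x-p_j|^\kappa\big),\qquad
\psi=\alpha L-\gamma\ln\Big(\frac4\alpha+L\Big).$$
Then $L,\psi\in\CW$. At infinity $L=\ln|x|+o(1)$ and $|x||\nabla L|\to1$.
Differentiation gives
$$\Delta L=\frac\kappa k\sum_{j=1}^k\frac{|x-p_j|^{\kappa-2}}{(1+|x-p_j|^\kappa)^2}>0,
\qquad
\Delta\psi\ge\frac\alpha2\Delta L+\frac{\gamma|\nabla L|^2}{(4/\alpha+L)^2}.$$
We claim that there is $K>0$ such that, at every point other than the $p_j$,
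\begin{equation}\label{alt}
P<\Delta\psi\qquad\text{or}\qquad Pe^{u_0+\psi}<K\Delta\psi.
\end{equation}
Near $p_j$ the first inequality holds, because $\kappa-2<-2an_j$. Near infinity,
$$\Delta\psi\ge c\big(|x|^{-2-\kappa}+\gamma|x|^{-2}(\ln|x|)^{-2}\big),\qquad
Pe^{u_0+\psi}=O\big(|x|^{\beta-2aN}(\ln|x|)^{-\gamma}\big).$$
So the first inequality holds there if $aN>1$, and the second holds for large
$K$ if $aN\le1$. On the remaining compact set, $Pe^{u_0+\psi}$ is bounded and
$\Delta\psi$ has a positive lower bound. This proves (\ref{alt}), and therefore
$\uv=\psi-\ln K$ satisfies (\ref{sub}).

Now let $w$ be an upper barrier. Almost everywhere on $\{\uv>w\}$ we have
$$\Delta\uv>P\min\{1,e^{u_0+w}\}\ge Pf(u_0+w)\ge\Delta w.$$
Since $(\uv-w)_+=o(\ln|x|)$, this function is constant by Lemma \ref{L1}. The
strict inequality excludes a positive constant. \qed

\section{Minimal solution}

\begin{proposition}\label{P1}
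Let $\beta$ be admissible. If an upper barrier exists, then $\CS_\beta$ has a
least element. It has flux $2\pi\alpha$, and it satisfies (\ref{as2}) if $\beta$
is critical and (\ref{as1}) otherwise.
\end{proposition}
{\bf Proof.} {\it Step 1: a linear scheme.} By (\ref{f}), the function
$T(t)=t-f(u_0(x)+t)$ is increasing in $t$ for a.e.\ $x$. Put $v_0=\uv$ and define
continuous functions $v_n$, $n\ge1$, by
$$(-\Delta+P)v_n=P\,T(v_{n-1})\ \text{ in }B_n,\qquad v_n=\uv\ \text{ in }\R^2\setminus B_n.$$
Let $w$ be any upper barrier. Then $\uv\le w$ by Lemma \ref{L4}, and
$$(-\Delta+P)\uv\le P\,T(\uv),\qquad(-\Delta+P)w\ge P\,T(w).$$
By induction and the maximum principle in $B_n$, we get $\uv\le v_n\le w$ for all
$n$. In particular $v_0\le v_1$. If $v_{n-1}\le v_n$, then
$(-\Delta+P)(v_{n+1}-v_n)\ge0$ in $B_n$, while $v_{n+1}\ge\uv=v_n$ outside $B_n$.
Hence $v_n\le v_{n+1}$.

So $v_n$ increases to a function $v$ with $\uv\le v\le w$. By dominated
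convergence, $v$ solves (\ref{eqv}) in the sense of distributions. Thus
$u=u_0+v$ belongs to $\CS_\beta$.

\smallskip\noindent{\it Step 2: minimality.} The sequence $\{v_n\}$ does not
depend on $w$. Taking $w=\tilde u-u_0$ with $\tilde u\in\CS_\beta$, we obtain
$u\le\tilde u$.

\smallskip\noindent{\it Step 3: asymptotic behaviour.} Choose $K_1$ such that
$w\le K_1$ on $\partial B_1$ and $\uv\le\alpha\ln|x|+K_1$ for $|x|\ge1$. In $B_n$
we have $\Delta v_n=P\big(v_n-v_{n-1}+f(u_0+v_{n-1})\big)\ge0$. The maximum
principle in $1<|x|<n$ gives $v_n\le\alpha\ln|x|+K_1$ there. Consequently
\begin{equation}\label{two}
\uv\le v\le\alpha\ln|x|+K_1\quad\text{for }|x|\ge1.
\end{equation}
Lemma \ref{L2} now yields $\CM(u)=2\pi\alpha$, and also (\ref{as1}) if $\beta$ is
not critical.

\smallskip\noindent{\it Step 4: the critical case.} Let $\beta=2aN-2\le0$ and
$z=v-\alpha\ln|x|$. By (\ref{two}), both $z$ and $u$ are bounded above for
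$|x|\ge r_0$. Hence (\ref{f}) and (\ref{far}) give a constant $b>0$ such that
$\Delta z\ge b|x|^{-2}e^z$ for $|x|>r_0$. The function
$$Z(x)=\ln\frac2b-2\ln\ln\frac{|x|}{r_0}$$
satisfies $\Delta Z=b|x|^{-2}e^Z$ and tends to $+\infty$ as $|x|\downarrow r_0$.
So $(z-Z)_+$, extended by $0$ to $\overline{B_{r_0}}$, is continuous, subharmonic
where it is positive, and $O(\ln\ln|x|)$. It vanishes by Lemma \ref{L1}. The
inequalities $z\le Z$ and $v\ge\uv$ prove (\ref{as2}). \qed

\noindent{\bf Proof of Theorem \ref{T1}.} Since $aN<1$, Lemma \ref{L3} with $R$
large provides an upper barrier. Apply Proposition \ref{P1}. \qed

\section{Minimal solutions when $aN\ge1$}

\noindent{\bf Proof of Theorem \ref{T2}, except for part $(ii)$.} Lemma \ref{L3}
with $R=r_0$ and Proposition \ref{P1} show that $A_*(\beta)<\infty$. An upper
barrier remains one when $A_0$ is increased. Hence Proposition \ref{P1} applies
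for every $A_0>A_*(\beta)$.

Now let $aN=1$, so that $-D<\beta\le0$. Suppose that
$A_0>A>\frac a2(D^2-\beta^2)$. It suffices to construct an upper barrier. The
function
$$F(t)=\int_{-\infty}^tf(s)\,ds=\frac1a\big(1-(1+e^t)^{-a}\big)$$
increases from $0$ to $1/a$, so there is $t_0$ with $\beta^2+2AF(t_0)=D^2$. Let
$U$ solve
$$U''=Af(U)\ \text{ on }[0,\infty),\qquad U(0)=t_0,\quad U'(0)=-D.$$
Then $U'^2=\beta^2+2AF(U)>0$. It follows that $U$ decreases to $-\infty$ and that
$U'\to\beta$. For $R\ge r_0$ set
$$w=t_0+D\ln R\ \text{ in }B_R,\qquad
w(x)=U\big(\ln(|x|/R)\big)+D\ln|x|\ \text{ for }|x|\ge R.$$
Then $w\in W^{2,\infty}_{loc}$, $w/\ln|x|\to\alpha$, and $\Delta w=0$ in $B_R$.
Outside $B_R$ we have $u_0+w=U+O(R^{-1})$. Since $f'/f$ is bounded, (\ref{far})
gives, for $R$ large,
$$Pf(u_0+w)=A_0|x|^{-2}f(U)\,e^{O(1/R)}\ge A|x|^{-2}f(U)=\Delta w.$$
So $w$ is an upper barrier, which proves $(i)$. \qed

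\section{Multiple solutions}

We use the Serrin--Stampacchia strong maximum principle; see \cite{OP}. It states
that if $Q\in L^p$, $p>1$, on a connected open subset of $\R^2$, and
$z\in W^{2,p}_{loc}$ satisfies $z\ge0$ and $-\Delta z+Qz\ge0$, then either
$z\equiv0$ or $z>0$ everywhere.

\medskip\noindent{\bf Proof of Theorem \ref{T2} part $(ii)$.} We identify
$\R^2\cup\{\infty\}$ with the sphere $S^2$, whose Laplacian is
$\Delta_S=\omega\Delta$ with $\omega=\frac14(1+|x|^2)^2$. Let $X=C(S^2)$, and let
$\uv=\alpha L-\ln K$ be the function of Lemma \ref{L4}. Both $P$ and $\Delta\uv$
are $O(|x|^{-2-\kappa})$ at infinity. So $\omega P$ and $\omega\Delta\uv$ belong
to $L^p(S^2)$ for some $p>1$. Also $\int_{\R^2}\Delta\uv\,dx=2\pi\alpha$.

By the Fredholm alternative, $G=(-\Delta_S+\omega P)^{-1}$ maps $L^p(S^2)$
boundedly into $W^{2,p}(S^2)$, hence compactly into $X$. If $h\ge0$ and
$h\not\equiv0$, then $Gh>0$ on $S^2$, by the weak and strong maximum principles.
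For $\tau\in[0,2]$ define compact maps on $X$ by
$$\CT_\tau z=G\big[\omega\big(\Delta\uv+Pz-\tau Pf(u_0+\uv+z)\big)\big].$$
We have $z=\CT_\tau z$ if and only if $u=u_0+\uv+z$ solves (\ref{eq}) with
$\tau A_0$ in place of $A_0$ and $u=\beta\ln|x|+O(1)$. Here we use Lemma
\ref{L2}$(ii)$ and the fact that the point $\infty$ is removable for bounded
solutions.

\smallskip\noindent{\it Step 1: a priori bound.} A fixed point satisfies
$-\Delta_Sz=\omega(\Delta\uv-\tau Pf(u))$. The right-hand side is uniformly
bounded in $L^p(S^2)$, so $\max z-\min z\le c$. Integration over $S^2$ gives
$$2\pi\alpha=\tau\int_{\R^2}Pf(u_0+\uv+z)\,dx.$$
Since $P\in L^1(\R^2)$ and $f(\pm\infty)=0$, the integral tends to $0$ along any
sequence of fixed points with $\|z\|_X\to\infty$. As $\alpha>0$, the fixed points
are therefore bounded in $X$, uniformly in $\tau$, and $\CT_0$ has none. By
homotopy invariance, the Leray--Schauder degree of $I-\CT_1$ on large balls is $0$.

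If $A_0=A_*(\beta)$, then $\CT_\tau$ has a fixed point for each $\tau\in(1,2]$ by
Section 4. Letting $\tau\downarrow1$, we obtain a fixed point of $\CT_1$ by
compactness.

\smallskip\noindent{\it Step 2: two solutions.} Let $A_0>A_*(\beta)$. Choose
$\tau<1$ with $\tau A_0>A_*(\beta)$, and a fixed point $\bar z$ of $\CT_\tau$.
Then $\uv+\bar z$ is an upper barrier, so $\bar z\ge0$ by Lemma \ref{L4}. The map
$\CT_1$ preserves order. We have $\CT_10>0$ by (\ref{sub}), and
$$\bar z-\CT_1\bar z=(1-\tau)\,G\big[\omega Pf(u_0+\uv+\bar z)\big]>0.$$
Hence the bounded open convex set $\CO=\{z\in X:0<z<\bar z\}$ is not empty, and
$\CT_1$ maps $\overline{\CO}$ into $\CO$. The degree of $I-\CT_1$ on $\CO$ is
therefore $1$. By Step 1 and additivity of the degree, $\CT_1$ has one fixed
point in $\CO$ and another outside $\overline{\CO}$. \qed

\section{Nonexistence}

\noindent{\bf Proof of Theorem \ref{T3}.} {\it Part $(i)$.} Suppose that
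$\CS_\beta\ne\emptyset$, and let $u=u_0+v$ be its least element, given by
Proposition \ref{P1}. We must bound $A_0$ from below. If $aN>1$, then
$2\pi\alpha=\CM(u)\le\int_{\R^2}P\,dx$, and the integral is a finite constant
times $A_0$.

Let $aN=1$. Since $\CS_0\subset\CS_{-D/2}$, we may assume that $\beta<0$. In what
follows $c_1,c_2,r_1$ do not depend on $A_0$. We differentiate (\ref{rep}) and
use that $\rho\le P$ and that $y\cdot(x-y)\le0$ when $|y|\ge|x|$. For
$|x|\ge2r_0$ we find
$$x\cdot\nabla v(x)=\alpha+\frac1{2\pi}\int_{\R^2}\frac{y\cdot(x-y)}{|x-y|^2}\rho(y)\,dy
\le\alpha+\int_{|y|<|x|}\frac{|y|\,P(y)}{|x-y|}\,dy\le\alpha+c_1A_0.$$
For the last inequality, note that $|y|\le|x-y|$ when $y\in B_{r_0}$, that
$P(y)\le cA_0|y|^{-2}$ otherwise, and that
$\int_{|y|<|x|}|y|^{-1}|x-y|^{-1}dy$ is finite and independent of $x$.

Fix $r_1\ge2r_0$ such that $x\cdot\nabla u_0\le-D+|\beta|/4$ for $|x|\ge r_1$. If
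$c_1A_0\le|\beta|/4$, then $r\partial_ru\le-|\beta|/2$ for $r\ge r_1$. On each ray
from the origin we then have
$$\int_{r_1}^\infty f(u)\,\frac{dr}r\le\frac2{|\beta|}\int_{r_1}^\infty f(u)(-\partial_ru)\,dr
\le\frac2{|\beta|}\int_\R f(t)\,dt=\frac2{a|\beta|}.$$
Therefore
$$2\pi\alpha=\CM(u)\le\int_{B_{r_1}}P\,dx+\frac{cA_0}{a|\beta|}\le c_2A_0.$$
In either case $A_0\ge\min\{|\beta|/(4c_1),\,2\pi\alpha/c_2\}>0$.

\smallskip\noindent{\it Part $(ii)$.} Since $aN>1$, we have
$P\in L^1(\R^2)\cap L^p(\R^2)$ for some $p>1$. By H\"older's inequality,
$$K_0=\sup_{x\in\R^2}\frac1{2\pi}\int_{|x-y|<1}\ln\frac1{|x-y|}\,P(y)\,dy<\infty.$$
If $u=u_0+v=\beta\ln|x|+C+o(1)$ is a solution, then (\ref{rep}) gives
$v\ge C-K_0$ in $\R^2$. Hence, by (\ref{f}),
$$0<2\pi\alpha=\CM(u)\le\int_{\R^2}P\min\big\{1,e^{-a(u_0+C-K_0)}\big\}\,dx.$$
The right-hand side depends on $u$ only through $C$. By dominated convergence it
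tends to $0$ as $C\to+\infty$. So $C$ is bounded above. \qed

\end{document}
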